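\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Conf}{\mathsf{Conf}(\Rd)}
\newcommand{\T}{\mathsf{T}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\La}{\Lambda}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{A short proof of the isomorphism between translation-invariant determinantal point processes and Poisson point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of S.~Osada's theorem that a determinantal point process on $\Rd$ with a translation-invariant kernel is isomorphic to a homogeneous Poisson point process. We construct the determinantal process as an explicit equivariant thinning of a space-time Poisson process. The acceptance rates are squared distances in a Hilbert space. One more particle changes them by a rank-one term, and this makes a Picard iteration converge. The isomorphism then follows from two general theorems of Ornstein and Weiss. The proof needs no tree representation, no stochastic domination and no $\bar d$ distance.
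\end{abstract}

\section{Introduction and the main result}\label{s:1}

This paper concerns the classification of stationary point processes on $\Rd$ up to isomorphism of their translation actions. In a Poisson point process, the particles in disjoint regions are independent. In a determinantal point process they repel one another. For the sine process, the particles outside an interval even determine how many lie inside \cite{Gh}. Osada \cite{Os} proved that this difference disappears under isomorphism. Our purpose is to give a simpler proof of that result.

We first fix the terminology. For $G=\Zd$ or $\Rd$, a $G$-action system is a measurable, measure-preserving action of $G$ on a standard probability space. A factor map between two such systems is a measure-preserving map that commutes almost surely with each $g\in G$. It is an isomorphism if it is invertible modulo null sets. A Bernoulli shift is the shift action of $\Zd$ on an i.i.d.\ family indexed by $\Zd$, with values in an arbitrary standard probability space.

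Let $\Conf$ be the space of locally finite subsets of $\Rd$, on which $\Rd$ acts by $\T_a\xi=\xi+a$. We write $\#$ for cardinality and $|\cdot|$ for volume. A random $\xi\in\Conf$ has correlation functions $\rho_n$ if
\[
\E\sum_{x_1,\dots,x_n\in\xi\text{ distinct}}g(x_1,\dots,x_n)=\int g(\bx)\rho_n(\bx)\,d\bx
\]
for all $n$ and all measurable $g\ge0$. Its law is the determinantal point process $\mu^K$ with kernel $K$ if
\[
\rho_n(\bx)=\det K[\bx],\qquad\text{where } K[\bx]=[K(x_i,x_j)]_{i,j=1}^n .
\]

\begin{thm}[Osada \cite{Os}]\label{t:main}
Suppose that $\hat K\in L^1(\Rd)$ and $0\le\hat K\le1$ a.e., and put
\begin{equation}\label{e:K}
K(x,y)=\int_{\Rd}\hat K(\omega)e^{2\pi i(x-y)\cdot\omega}\,d\omega .
\end{equation}
Then the $\Rd$-action system $(\Conf,\mu^K,\T_{\Rd})$ is isomorphic to a homogeneous Poisson point process.
\end{thm}

Set $\rho=K(0,0)$. If $\rho=0$, then $\mu^K$ is the empty process, that is, the Poisson process of intensity zero. We assume $\rho>0$ from now on. Hadamard's inequality gives
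\begin{equation}\label{e:had}
0\le\det K[x_1,\dots,x_n]\le\rho^n .
\end{equation}
Correlation functions with such a bound determine the law \cite[Chapter~4]{LP}. In particular, $\mu^K$ is unique and stationary; for its existence see \cite{Ma,So}. The same applies to $\mu^{tK}$ for $0\le t\le1$.

On $\Zd$, the corresponding Bernoulli property is due to Lyons and Steif \cite{LS} and, when the spectrum lies in $(0,1)$, to Shirai and Takahashi \cite{ST}. The proof in \cite{Os} transfers the method of \cite{LS} to the continuum. It passes to a process on $\Zd\times\N$ through the tree representation \cite{OO}, and compares that process with finitely dependent ones by Lyons' domination theorem \cite{Ly}. It then uses the very weak Bernoulli criterion, and the stability of the Bernoulli property under $\bar d$-limits and under increasing limits of factors.

We replace all of these steps by one construction. Give the particles of $\mu^K$ independent uniform birth times in $[0,1)$, so that those born before time $t$ have law $\mu^{tK}$. The birth rate at $x$ turns out to be the squared distance from a vector attached to $x$ to the span of the vectors attached to the particles already born. A new particle raises the dimension of this span by at most one, so it changes the rate by at most $1/(1-t)$ in $L^1(dx)$. This Lipschitz bound allows us to generate the births from a Poisson process by iteration. We obtain an explicit $\Rd$-equivariant factor map onto $\mu^K$ (Theorem~\ref{t:factor}), and no theorem on determinantal processes is needed to construct it.

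Several ingredients come from earlier work. In a bounded region, our rates are, up to a factor $t$, the Papangelou intensities of $\mu^{tK}$. Georgii and Yoo \cite{GY} studied their monotonicity and their infinite-volume limits, and Yoo \cite{Yo} treated such limits on discrete sets by a variational principle in reproducing kernel spaces. Distances to spans also drive the sampling algorithm of \cite{HKPV}. Poisson thinning combined with a Lipschitz estimate is a standard way to construct point processes \cite{BM,GK}, and our birth process is a spatial form of the Poisson--F\"ollmer process (see \cite{KL}). Nam, Sly and Zhang \cite{NSZ} obtained factor maps for the Ising model by revealing a sample gradually and solving for it in terms of the noise. The recent preprint \cite{OAI} shows that invariant determinantal processes on countable groups are factors of i.i.d., which is the discrete counterpart of Theorem~\ref{t:factor}. We do not use the results of these papers.

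To pass from a factor map to an isomorphism, we quote two general theorems of Ornstein and Weiss \cite{OW}. Both are also used in \cite{Os}. Because of this step, the isomorphism itself is not explicit.

The paper is organized as follows. Section~\ref{s:2} defines the birth rates. Section~\ref{s:3} shows that they generate $\mu^{tK}$ in a cube. Section~\ref{s:4} constructs the factor map, and Section~\ref{s:5} proves Theorem~\ref{t:main}.

\section{Birth rates associated with the determinantal kernel}\label{s:2}

In this section, we define the rates and prove the two properties that the iteration requires.

Let $\HH$ be the Hilbert space of the functions
\[
F(x)=\int h(\omega)e^{2\pi i x\cdot\omega}\hat K(\omega)\,d\omega,
\qquad \|F\|^2=\int|h|^2\hat K\,d\omega<\infty .
\]
Translations act unitarily on $\HH$. The function $K_x=K(\cdot,x)$ belongs to $\HH$, depends continuously on $x$, and satisfies $\langle F,K_x\rangle=F(x)$ and $\|K_x\|^2=\rho$. By Plancherel's theorem and $\hat K\le1$,
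\begin{equation}\label{e:pl}
\int_{\Rd}|F(x)|^2dx=\int|h|^2\hat K^2\,d\omega\le\|F\|^2 .
\end{equation}

Let $0\le t<1$, and let $\La$ be a cube or $\Rd$. By \eqref{e:pl}, the formula $\langle AF,G\rangle=\int_\La F\overline G\,dx$ defines an operator $0\le A\le1$ on $\HH$. We introduce the equivalent inner product $\langle F,G\rangle_{t,\La}=\langle(1-tA)F,G\rangle$, for which
\begin{equation}\label{e:norm}
\|F\|_{t,\La}^2=\|F\|^2-t\int_\La|F|^2dx\ \ge\ (1-t)\|F\|^2 .
\end{equation}
The vector $J_x=(1-tA)^{-1}K_x$ satisfies $\langle F,J_x\rangle_{t,\La}=F(x)$. For $x\in\Rd$ and $\eta\in\Conf$, define the birth rate
\begin{align}
b_t^\La(x,\eta)&=\inf\bigl\{\|J_x-G\|_{t,\La}^2\ ;\ G\in\operatorname{span}\{J_y;\,y\in\eta\cap\La\}\bigr\}\label{e:inf}\\
&=\sup\bigl\{|F(x)|^2\ ;\ F=0\text{ on }\eta\cap\La,\ \|F\|_{t,\La}\le1\bigr\}.\label{e:sup}
\end{align}
The two expressions agree, because each is the squared $\|\cdot\|_{t,\La}$-norm of the orthogonal projection of $J_x$ onto
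\[
V_\eta=\{F\in\HH\,;\,F=0\text{ on }\eta\cap\La\}.
\]
We omit the superscript when $\La=\Rd$. Taking coefficients with rational real and imaginary parts in \eqref{e:inf}, we see that $b_t^\La(x,\eta)$ is measurable in $(t,x,\eta)$. From \eqref{e:norm} and \eqref{e:sup},
\begin{equation}\label{e:basic}
0\le b_t^\La(x,\eta)\le\frac{\rho}{1-t},\qquad
b_t^{\La+a}(x+a,\eta+a)=b_t^\La(x,\eta).
\end{equation}

\begin{lem}\label{l:lip}
For a cube $\La$ and $\eta,\eta'\in\Conf$,
\[
\int_\La\bigl|b_t^\La(x,\eta)-b_t^\La(x,\eta')\bigr|\,dx\le\frac{\#\bigl((\eta\sd\eta')\cap\La\bigr)}{1-t}.
\]
\end{lem}

\begin{proof}
By the triangle inequality, we may assume that $\eta'=\eta\cup\{y\}$ with $y\in\La$. If $V_{\eta'}=V_\eta$, the two rates coincide. Otherwise $V_\eta$ is the $\langle\cdot,\cdot\rangle_{t,\La}$-orthogonal sum of $V_{\eta'}$ and a line, spanned by some $F$ with $\|F\|_{t,\La}=1$. Then for every $x$,
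\[
b_t^\La(x,\eta)-b_t^\La(x,\eta')=|\langle F,J_x\rangle_{t,\La}|^2=|F(x)|^2 .
\]
By \eqref{e:pl} and \eqref{e:norm}, $\int|F|^2dx\le\|F\|^2\le1/(1-t)$.
\end{proof}

\begin{lem}\label{l:conv}
If cubes $\La$ increase to $\Rd$, then $b_t^\La(x,\eta)\to b_t(x,\eta)$ for all $t$, $x$ and $\eta$.
\end{lem}

\begin{proof}
Since $\|\cdot\|_{t,\Rd}\le\|\cdot\|_{t,\La}$, formula \eqref{e:sup} gives $b_t^\La(x,\eta)\le b_t(x,\eta\cap\La)$. The right-hand side decreases to $b_t(x,\eta)$ by \eqref{e:inf}.

Conversely, suppose that $F=0$ on $\eta$ and $\|F\|_{t,\Rd}<1$. Then $\|F\|_{t,\La}<1$ for all large $\La$, and so $\liminf b_t^\La(x,\eta)\ge|F(x)|^2$. The supremum over such $F$ is $b_t(x,\eta)$.
\end{proof}

\section{Birth representations of determinantal point processes}\label{s:3}

In this section, we fix a cube $\La$ and show that births at rate $b_t^\La$ produce the restriction of $\mu^{tK}$ to $\La$.

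Consider the Gram kernel
\[
J_t(x,y)=\langle J_y,J_x\rangle_{t,\La}=\langle(1-tA)^{-1}K_y,K_x\rangle .
\]
It satisfies $J_0=K$ and $J_t(x,x)\le\rho/(1-t)$. For $\bx\in\La^n$ with $n\ge0$, set
\[
q_t(\bx)=\exp\Bigl(-\int_0^t\!\!\int_\La J_s(y,y)\,dy\,ds\Bigr)\det J_t[\bx],
\]
where the empty determinant is $1$. Up to the factor $t^n$, this is Macchi's expression \cite{Ma} for the local densities of $\mu^{tK}$. We verify directly what we need of it. As an argument of $b_t^\La$, a tuple stands for the set of its entries.

\begin{lem}\label{l:q}
For $\bx\in\La^n$ and $y\in\La$,
\begin{align}
q_t(\bx,y)&=b_t^\La(y,\bx)\,q_t(\bx),\label{e:q1}\\
\partial_tq_t(\bx)&=-\int_\La q_t(\bx,y)\,dy .\label{e:q2}
\end{align}
\end{lem}

\begin{proof}
Appending a vector multiplies a Gram determinant by the squared distance from that vector to the span of the others. This gives \eqref{e:q1}.

Differentiating $(1-tA)^{-1}$, we find
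\[
\partial_tJ_t(x,x')=\langle AJ_{x'},J_x\rangle=\int_\La J_t(x,y)J_t(y,x')\,dy .
\]
Let $M=J_t[\bx]$. Expansion along the last row and column yields
\[
\det J_t[\bx,y]=J_t(y,y)\det M-\sum_{i,j}J_t(y,x_i)\,(\operatorname{adj}M)_{ij}\,J_t(x_j,y).
\]
The integral of the last sum over $y\in\La$ is $\operatorname{tr}\bigl((\operatorname{adj}M)\,\partial_tM\bigr)=\partial_t\det M$. Multiplying by the exponential factor in $q_t$, we obtain \eqref{e:q2}.
\end{proof}

Let $\Pi$ be the Poisson process on $\Rd\times[0,1)\times(0,\infty)$ whose intensity is Lebesgue measure. We call the coordinates of a point $(x,s,u)$ its position, time and height. Almost surely, no two points share a position or a time. Only the points with $u\le\rho/(1-s)$ will matter. The expected number of these per unit volume before time $t$ is $\rho\,\ell(t)$, where
\[
\ell(t)=\int_0^t\frac{ds}{1-s}<\infty .
\]
We recall the Mecke formula \cite[Chapter~4]{LP}: for measurable $g\ge0$,
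\begin{multline}\label{e:mecke}
\E\sum_{p_1,\dots,p_n\in\Pi\text{ distinct}}g\bigl(p_1,\dots,p_n,\Pi\setminus\{p_1,\dots,p_n\}\bigr)\\
=\int\E\,g(p_1,\dots,p_n,\Pi)\,dp_1\cdots dp_n .
\end{multline}

Define the birth process in $\La$ by
\begin{equation}\label{e:xi}
\xi_t^\La=\bigl\{x\in\La\ ;\ (x,s,u)\in\Pi\text{ for some }s<t\text{ and }u\le b_s^\La(x,\xi_s^\La)\bigr\}.
\end{equation}
For each $t<1$ there are finitely many candidate points, and we accept or reject them in order of time. Thus \eqref{e:xi} has a unique solution, and $\xi_t^\La$ depends only on the points of $\Pi$ with time less than $t$.

\begin{prop}\label{p:cube}
For $t<1$, the law of $\xi_t^\La$ is the restriction of $\mu^{tK}$ to $\La$.
\end{prop}

\begin{proof}
Let $0=s_0<s_1<\dots<s_n<s_{n+1}=t$ and $\bx_i=(x_1,\dots,x_i)\in\La^i$. The births before time $t$ are exactly $(x_1,s_1),\dots,(x_n,s_n)$ if and only if two conditions hold. First, $\Pi$ contains points $(x_i,s_i,u_i)$ with $u_i\le b_{s_i}^\La(x_i,\bx_{i-1})$. Second, for $0\le i\le n$ it contains no point $(y,s,u)$ with $y\in\La$, $s_i<s<s_{i+1}$ and $u\le b_s^\La(y,\bx_i)$. By \eqref{e:mecke}, this history has density
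\[
\prod_{i=1}^nb_{s_i}^\La(x_i,\bx_{i-1})\ \prod_{i=0}^n\exp\Bigl(-\int_{s_i}^{s_{i+1}}\!\!\int_\La b_s^\La(y,\bx_i)\,dy\,ds\Bigr).
\]

Start from $q_0(\emptyset)=1$ and multiply by these factors in chronological order. By Lemma~\ref{l:q}, $\partial_sq_s(\bx_i)=-q_s(\bx_i)\int_\La b_s^\La(y,\bx_i)\,dy$, so the $i$th exponential turns $q_{s_i}(\bx_i)$ into $q_{s_{i+1}}(\bx_i)$. By \eqref{e:q1}, the $i$th rate turns $q_{s_i}(\bx_{i-1})$ into $q_{s_i}(\bx_i)$. The density is therefore $q_t(\bx_n)$.

Integrating over the times, we see that $\xi_t^\La$ consists of exactly $n$ particles, at $\bx\in\La^n$, with the symmetric density $t^nq_t(\bx)/n!$. Hence its $n$-point correlation function is
\[
t^n\sum_{m\ge0}\frac{t^m}{m!}I_m(t),\qquad\text{where } I_m(t)=\int_{\La^m}q_t(\bx,\by)\,d\by .
\]
Hadamard's inequality gives $0\le I_m(t)\le|\La|^m(\rho/(1-t))^{n+m}$, and \eqref{e:q2} gives $I_m'=-I_{m+1}$. So we may differentiate the sum over $m$ term by term, and its derivative telescopes to $0$. The sum thus equals its value at $t=0$, which is $\det K[\bx]$. The correlation functions are $t^n\det K[\bx]$, as claimed.
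\end{proof}

\section{The factor property of $(\Conf,\mu^K,\T_{\Rd})$}\label{s:4}

In this section, we run the birth process in the whole space by Picard iteration. Put $\eta_t^0=\emptyset$ and
\begin{equation}\label{e:eta}
\eta_t^{n+1}=\bigl\{x\in\Rd\ ;\ (x,s,u)\in\Pi\text{ for some }s<t\text{ and }u\le b_s(x,\eta_s^n)\bigr\}.
\end{equation}
By induction and \eqref{e:basic}, $\eta_t^n$ is locally finite, increases with $t$, and is measurable in $(t,\Pi)$. It depends only on the points of $\Pi$ with time less than $t$, and it commutes with spatial translations of $\Pi$. In particular, it is stationary.

We compare the iterates with the processes \eqref{e:xi} driven by the same $\Pi$. For $L\in\N$, let $\La_L=[0,L)^d$. For a random configuration $\eta$, write
\[
D_t^L(\eta)=L^{-d}\,\E\,\#\bigl((\eta\cap\La_L)\sd\xi_t^{\La_L}\bigr).
\]
The following estimate yields both the convergence of the iteration and the law of its limit.

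\begin{lem}\label{l:pic}
Let $\delta_n(t)=\limsup_{L\to\infty}D_t^L(\eta_t^n)$. Then for $t<1$ and $n\ge0$,
\[
\delta_n(t)\le\rho\,\frac{\ell(t)^n}{n!}.
\]
\end{lem}

\begin{proof}
By Proposition~\ref{p:cube}, $\delta_0(t)=t\rho\le\rho$.

Write $\La=\La_L$. A point $(x,s,u)\in\Pi$ with $x\in\La$ and $s<t$ is accepted by exactly one of \eqref{e:xi} and \eqref{e:eta} when $u$ lies between the two rates. Removing that point changes neither $\eta_s^n$ nor $\xi_s^\La$. Hence \eqref{e:mecke}, the triangle inequality and Lemma~\ref{l:lip} give
\begin{align}
D_t^L(\eta_t^{n+1})&=\int_0^tL^{-d}\,\E\int_\La\bigl|b_s(x,\eta_s^n)-b_s^\La(x,\xi_s^\La)\bigr|\,dx\,ds\notag\\
&\le\int_0^t\Bigl(\varepsilon_L(s)+\frac{D_s^L(\eta_s^n)}{1-s}\Bigr)ds,\label{e:gr}
\end{align}
where
\[
\varepsilon_L(s)=L^{-d}\,\E\int_\La\bigl|b_s(x,\eta_s^n)-b_s^\La(x,\eta_s^n)\bigr|\,dx .
\]
Substitute $x=Ly$. By \eqref{e:basic} and the stationarity of $\eta_s^n$,
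\[
\varepsilon_L(s)=\int_{(0,1)^d}\E\,\bigl|b_s(0,\eta_s^n)-b_s^{L(\La_1-y)}(0,\eta_s^n)\bigr|\,dy .
\]
For $y\in(0,1)^d$, the cubes $L(\La_1-y)$ increase to $\Rd$. So $\varepsilon_L(s)\to0$ by Lemma~\ref{l:conv} and bounded convergence.

Since $\varepsilon_L(s)\le\rho/(1-s)$ and $D_s^L(\eta_s^n)\le\rho\,\ell(s)$, the integrand in \eqref{e:gr} is bounded on $[0,t]$ uniformly in $L$. The reverse Fatou lemma now gives
\[
\delta_{n+1}(t)\le\int_0^t\delta_n(s)\,\ell'(s)\,ds,
\]
and the claim follows by induction.
\end{proof}

\begin{thm}\label{t:factor}
Let $\eta_t=\liminf_{n\to\infty}\eta_t^n$ in the sense of sets, and let $\eta=\bigcup_{t<1}\eta_t$. Then $\eta$ has law $\mu^K$. Consequently, $(\Conf,\mu^K,\T_{\Rd})$ is a factor of $\Pi$ under spatial translations.
\end{thm}

\begin{proof}
Fix $t<1$. By the triangle inequality, the stationary set $\eta_t^j\sd\eta_t^{j+1}$ has intensity at most $\delta_j(t)+\delta_{j+1}(t)$. Moreover, $\eta_t\sd\eta_t^n$ is contained in the union of these sets over $j\ge n$. Therefore
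\[
\limsup_{L\to\infty}D_t^L(\eta_t)\le\delta_n(t)+\sum_{j\ge n}\bigl(\delta_j(t)+\delta_{j+1}(t)\bigr).
\]
Letting $n\to\infty$ and using Lemma~\ref{l:pic}, we get $D_t^L(\eta_t)\to0$.

Fix $m\in\N$, take $L$ to be a multiple of $m$, and divide $\La_L$ into translates of $\La_m$. On at least one of them, $\eta_t$ and $\xi_t^{\La_L}$ differ with probability at most $m^dD_t^L(\eta_t)$. Both $\eta_t$ and $\mu^{tK}$ are stationary. So by Proposition~\ref{p:cube}, their laws on $\La_m$ are within total variation distance $m^dD_t^L(\eta_t)$, which tends to $0$. Since $m$ is arbitrary, $\eta_t$ has law $\mu^{tK}$.

The sets $\eta_t$ increase to $\eta$ as $t\uparrow1$. By monotone convergence, $\eta$ has intensity $\rho$, so it is almost surely locally finite, and its correlation functions are $\lim_{t\uparrow1}t^n\det K[\bx]=\det K[\bx]$. The map $\Pi\mapsto\eta$ is measurable and commutes with translations, because the iterates have these properties.
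\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:5}

It remains to turn the factor map into an isomorphism. The two results we take from Ornstein and Weiss are the following.

\begin{lem}[{\cite[III.6]{OW}}]\label{l:ow1}
Every factor of a Bernoulli shift over $\Zd$, of finite or infinite entropy, is isomorphic to a Bernoulli shift.
\end{lem}

\begin{lem}[{\cite[III.6, Theorem 10]{OW}}]\label{l:ow2}
If the restriction of an $\Rd$-action system to $\Zd$ is isomorphic to a Bernoulli shift of infinite entropy, then the $\Rd$-action system is isomorphic to a homogeneous Poisson point process.
\end{lem}

We check the entropy hypothesis by a direct estimate. Non-atomicity of the law in a unit cube, which is invoked for this purpose in \cite{Os}, is not sufficient by itself, as a uniformly shifted lattice shows.

\begin{lem}\label{l:ent}
$(\Conf,\mu^K,\T_{\Zd})$ has infinite entropy.
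\end{lem}

\begin{proof}
Divide $\Rd$ into cubic cells of side $1/k$, where $k\in\N$ and $p=\rho k^{-d}<1$. Let $N_C$ be the number of particles in the cell $C$, and let $S_L$ be the set of occupied cells in $\La_L$. By \eqref{e:had}, for every set $S$ of cells in $\La_L$,
\[
\Prob(S_L=S)\le\E\prod_{C\in S}N_C\le p^{\#S}.
\]
Again by \eqref{e:had},
\[
\Prob(N_C\ge1)\ge\E\bigl[N_C-\tfrac12N_C(N_C-1)\bigr]\ge p-\tfrac12p^2\ge\tfrac12p .
\]
The Shannon entropy of $S_L$ therefore satisfies
\[
H(S_L)\ge\E[\#S_L]\log\frac1p\ge L^d\,\frac\rho2\,\log\frac{k^d}{\rho}.
\]
The partition generated by $S_L$ is the join of $L^d$ integer translates of the finite partition generated by $S_1$. So the entropy of the action is at least $(\rho/2)\log(k^d/\rho)$, and $k$ can be taken arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The parts of $\Pi$ with positions in the cubes $z+[0,1)^d$, $z\in\Zd$, are i.i.d.\ after translation to the origin. Thus $\Pi$ is a Bernoulli shift under $\Zd$. By Theorem~\ref{t:factor} and Lemma~\ref{l:ow1}, $(\Conf,\mu^K,\T_{\Zd})$ is isomorphic to a Bernoulli shift. Its entropy is infinite by Lemma~\ref{l:ent}, so Lemma~\ref{l:ow2} completes the proof.
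\end{proof}

\end{document}
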